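\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Symplectic integration of nonlinear Schr\"odinger equations\\ for all time without a CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two symplectic time discretizations of the nonlinear Schr\"odinger equation on $\R^3$, with no CFL condition and no frequency filter.
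For the implicit midpoint rule, the energy error is $O(\tau^2)$ for all time and the scheme converges uniformly in time modulo phase, whenever the exact solution resolves into a free wave and at most one spectrally stable bound state. The data may be large.
For Strang splitting the opposite holds: if the potential and the nonlinearity have compact support in space, every numerical solution scatters, so all bound states are lost for every step size.
\end{abstract}

\section{Introduction}

Symplectic integrators are the standard tool for long time computation of Hamiltonian systems.
They do not conserve the energy. For analytic ordinary differential equations, however, a second order symplectic method with step $\tau$ keeps the energy error of size $\tau^2$ for exponentially long times \cite{HLW}.
For partial differential equations, the published results of this type usually require the frequencies of the discretized equation to be at most of order $1/\tau$. This is the CFL condition; see the survey \cite{GHL}.

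For nonlinear Schr\"odinger equations (NLS) under a CFL condition, Faou and Gr\'ebert \cite{FG} constructed a modified energy for splitting methods.
Bambusi, Faou and Gr\'ebert \cite{BFG} deduced the stability of the soliton, for symmetric data, over long finite times.
Faou, Maierhofer and Schratz \cite{FMS} recently obtained a modified energy for the implicit midpoint rule, again under a CFL condition, and proved almost global stability for small data.
Without a CFL condition, resonant time steps can destroy energy conservation \cite{FJ}.

On the whole space, dispersion makes infinite times accessible.
Carles and Su \cite{CS} proved uniform in time convergence of a frequency filtered splitting for the defocusing NLS.
Bal \cite{Bal} proved it for splitting methods along scattering states of the linear equation, and developed the scattering theory of these schemes.
Both convergence results concern solutions that disperse, and Carles and Su point out that theirs should not be expected to hold in the presence of standing waves.
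For solitons, Dur\'an and Sanz-Serna \cite{DS} explained, by an expansion on bounded time intervals, why the error of conservative methods grows only linearly.

This leaves open whether a symplectic scheme, with no CFL condition and no filter, can conserve the energy and follow a large solution forever, especially one containing a soliton.
The obstacle is that the scheme has no exact energy with which to control the solution.
Maeda \cite{Ma} met the same obstacle for nonlinear quantum walks. He overcame it by a modulation argument in discrete time that uses symplecticity in place of a Hamiltonian.
Building on that argument, we obtain the following:
\begin{itemize}
\item The midpoint rule needs no CFL condition. Its energy error is $O(\tau^2)$ for all time and it reproduces the asymptotic state of large solutions (Theorem \ref{thm:main}).
\item Strang splitting does need some restriction of this kind. Without one it can lose every bound state, for every $\tau$ (Theorem \ref{thm:split}).
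\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $\tau$ and of the number of steps. A subscript shows further dependence of $C$.
\item $(u,v)=\int_{\R^3}u\bar v\,dx$ and $\<u,v\>=\operatorname{Re}(u,v)$. Derivatives $D$ of maps are real derivatives. $\mathcal S$ is the Schwartz space.
\item $\|u\|_{H^{m,s}}^2=\sum_{|\alpha|\le m}\|\<x\>^s\partial^\alpha u\|_{L^2}^2$, $H^m=H^{m,0}$, $L^{2,s}=H^{0,s}$ and $Y_\pm=H^{4,\pm2}$.
\item $|v|_*=\|v\|_{Y_-}+\|v\|_{W^{2,\infty}}$. Note that $|v|_*\lesssim\|v\|_{H^4}$.
\item For sequences, $\|v\|_{\ell^p_\tau Y}^p=\tau\sum_{n\ge0}\|v_n\|_Y^p$ and $\|v\|_X^2=\tau\sum_{n\ge0}|v_n|_*^2$. We write $X_L$ when the sum stops at $n=L$.
\end{itemize}

\subsection{Set up and main results}

We consider
\begin{equation}\label{eq:nls}
\im\partial_tu=E'(u)=-\Delta u+Vu-g(u),\qquad g(u)=a(x)f(|u|^2)u,\quad x\in\R^3,
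\end{equation}
whose energy is
\[
E(u)=\frac12\int\big(|\nabla u|^2+V|u|^2\big)dx-\mathcal G(u),\qquad
\mathcal G(u)=\frac12\int a(x)\int_0^{|u|^2}f(s)\,ds\,dx .
\]
Throughout, $V\in\mathcal S$ is real, $a$ is real and bounded with all its derivatives, and $f\in C^\infty(\R,\R)$ with $f(0)=0$.
We fix a subgroup $\Gamma\subset O(3)$, possibly trivial, that preserves $V$ and $a$. Solutions, bound states and the spaces in Assumption \ref{ass:spec} are $\Gamma$-invariant.

The implicit midpoint rule is
\begin{equation}\label{eq:mid}
\im\,\frac{u_{n+1}-u_n}{\tau}=E'(w_n),\qquad w_n=\frac{u_n+u_{n+1}}2 .
\end{equation}
Space is not discretized, so the CFL number is infinite.
We always take the solution with $\|w_n\|_{H^4}\le2\|u_n\|_{H^4}$ given by Lemma \ref{lem:step}. We set
\[
M=\big(1-\tfrac{\im\tau}2\Delta\big)^{-1},\qquad U=2M-1 .
\]
The operator $U$ is the free step of \eqref{eq:mid}. It is unitary and $M=M^*U$.

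\begin{assumption}\label{ass:branch}
Near some $\omega_*>0$ there is a smooth map $\omega\mapsto\phi_\omega\in\mathcal S(\R^3,\R)$ with $E'(\phi_\omega)+\omega\phi_\omega=0$, and $m_*:=\partial_\omega\|\phi_\omega\|_{L^2}^2|_{\omega=\omega_*}\neq0$.
\end{assumption}

We write $\phi_*=\phi_{\omega_*}$ and $\phi_*'=\partial_\omega\phi_\omega|_{\omega=\omega_*}$. For $p=(\beta,\omega)$ we put
\begin{gather*}
\Psi[p]=e^{\im\beta}\phi_\omega,\qquad \Phi[p]=\big(1-\tfrac{\im\tau\omega}2\big)\Psi[p],\\
\cT p=(\beta+\vartheta(\omega),\omega),\qquad \vartheta(\omega)=2\arctan\tfrac{\tau\omega}2 .
\end{gather*}

\begin{proposition}[Numerical bound states]\label{prop:bs}
For small $\tau$ and $\omega$ near $\omega_*$, one step of \eqref{eq:mid} maps $\Phi[p]$ to $\Phi[\cT p]$, with midpoint $\Psi[p]$.
\end{proposition}

Let $J$ be multiplication by $\im$, viewed as a real linear map. Set
\[
W_\omega=V-Dg(\phi_\omega),\qquad \cL_0=-J(-\Delta+\omega_*),\qquad \cL=\cL_0-JW_{\omega_*}.
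\]
Thus $\cL$ is the linearization of \eqref{eq:nls} at $e^{\im\omega_*t}\phi_*$.
We complexify these real operators. For $\operatorname{Re}z\ge0$ we define
\[
\mathcal R(z)=\int_0^\infty e^{-zt}e^{t\cL_0}\,dt:\ L^{2,2}\to L^{2,-2},
\]
which is the resolvent $(z-\cL_0)^{-1}$ together with its boundary values.

\begin{assumption}\label{ass:spec}
The kernel of $\cL$ in $H^2$ is spanned by $\im\phi_*$. For $z\ne0$ with $\operatorname{Re}z\ge0$, the operator $1+\mathcal R(z)JW_{\omega_*}$ is injective on $L^{2,-2}$.
\end{assumption}

In other words, $\cL$ has no nonzero eigenvalue and no resonance.
This is the usual hypothesis for the asymptotic stability of $\phi_*$ under \eqref{eq:nls} itself \cite{BP,Cu}.
It concerns the differential equation only. The following known example shows that it can be verified.

\begin{proposition}\label{prop:small}
Suppose that $-\Delta+V$ has exactly one negative eigenvalue $-e_0$, with normalized eigenfunction $\phi_0>0$, and that $0$ is neither an eigenvalue nor a resonance. If $f'(0)\int a\phi_0^4\,dx\neq0$, then every sufficiently small nonzero bound state bifurcating from $\phi_0$ satisfies Assumptions \ref{ass:branch} and \ref{ass:spec}, with $\Gamma$ trivial.
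\end{proposition}

Our main theorem covers two cases:
\begin{itemize}
\item[(S)] Assumptions \ref{ass:branch} and \ref{ass:spec} hold.
\item[(0)] $V=0$ and there is no bound state in the asymptotics. We then set $\phi_*=\Phi=\Psi=0$ and ignore the parameters $p$.
\end{itemize}

\begin{theorem}\label{thm:main}
In case {\rm(S)} or {\rm(0)}, let $u\in C([0,\infty),H^4)$ solve \eqref{eq:nls}. Suppose that for some $u_+\in H^4$ and some real function $\theta$,
\begin{equation}\label{eq:hyp}
\lim_{t\to\infty}\|u(t)-e^{\im\theta(t)}\phi_*-e^{\im t\Delta}u_+\|_{H^4}=0 .
\end{equation}
Then there are $\tau_0,C>0$ such that for $0<\tau\le\tau_0$ the solution of \eqref{eq:mid} with $u_0=u(0)$ exists for all $n\ge0$, and
\begin{equation}\label{eq:energy}
\sup_{n\ge0}\|u_n\|_{H^4}\le C,\qquad \sup_{n\ge0}|E(u_n)-E(u_0)|\le C\tau^2 .
\end{equation}
The scheme converges uniformly in time modulo phase:
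\begin{equation}\label{eq:conv}
\lim_{\tau\to0}\ \sup_{n\ge0}\ \inf_{\gamma\in\R}\|u_n-e^{\im\gamma}u(n\tau)\|_{L^\infty}=0 .
\end{equation}
Moreover, there are $\beta_n\in\R$, $\omega^\tau$ and $u_+^\tau\in H^4$ with
\begin{equation}\label{eq:res}
\lim_{n\to\infty}\|u_n-\Phi[\beta_n,\omega^\tau]-U^nu_+^\tau\|_{H^4}=0,
\end{equation}
and $\omega^\tau\to\omega_*$, $u_+^\tau\to u_+$ in $H^4$ as $\tau\to0$.
\end{theorem}

Neither $u(0)-\phi_*$ nor $u_+$ has to be small.
For example, every $H^4$ solution of the defocusing cubic or quintic NLS on $\R^3$ is global and scatters in $H^4$, by \cite{GV,CKSTT} and persistence of regularity \cite{Tao}.
For these two equations, Theorem \ref{thm:main} therefore applies to all data in $H^4$.

The proof also extends the linear error growth of \cite{DS} to all times.

\begin{corollary}\label{cor:orb}
In case {\rm(S)}, if $\tau$ and $\|u_0-\phi_*\|_{H^4}$ are small, then
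\[
\sup_{n\ge0}\inf_{\gamma\in\R}\|u_n-e^{\im\gamma}\phi_*\|_{H^4}\lesssim\|u_0-\phi_*\|_{H^4}+\tau^2 .
\]
If $u_0=\phi_*$, then $\|u_n-e^{\im\omega_*n\tau}\phi_*\|_{H^4}\lesssim\tau^2(1+n\tau)$ for all $n\ge0$.
\end{corollary}

These properties do not follow from symplecticity and mass conservation. Strang splitting,
\begin{equation}\label{eq:strang}
u_{n+1}=e^{\im\tau\Delta/2}\,\mathcal V\big(e^{\im\tau\Delta/2}u_n\big),\qquad
\mathcal V(u)=e^{-\im\tau(V-af(|u|^2))}u,
\end{equation}
is also symplectic, mass preserving and of second order, but it behaves in the opposite way.

\begin{theorem}\label{thm:split}
Suppose that $V$ and $a$ have compact support. For every $\tau>0$ and every $u_0\in L^2$, there is $u_+\in L^2$ such that the solution of \eqref{eq:strang} satisfies
\[
\lim_{n\to\infty}\|u_n-e^{\im n\tau\Delta}u_+\|_{L^2}=0 .
\]
In particular, $u_n\to0$ in $L^2_{\rm loc}$.
\end{theorem}

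\begin{remark}
Take $V\in C_c^\infty$ as in Proposition \ref{prop:small}, $0\le a\in C_c^\infty$ nonzero, and $f(s)=-s$. Let $u_0=\phi_*$ be a small bound state, so that $E(u_0)<0$.
The midpoint rule keeps the orbit and the energy of $\phi_*$ up to $O(\tau^2)$ forever.
For \eqref{eq:strang} we have $E(u_n)\ge\frac12\int V|u_n|^2\to0$. Hence its energy error is at least $|E(u_0)|$ in the limit, however small $\tau$ is.
\end{remark}

The reason for the difference is spectral.
The spectrum of $U$ is a half circle, and the multiplier $e^{\im\vartheta}$ of a numerical bound state lies outside it.
The spectrum of $e^{\im\tau\Delta}$ covers the circle infinitely many times.

We now state what is not proved.
We do not treat fully discrete schemes or internal modes, and \eqref{eq:conv} comes without a rate.
If $V=0$ and $a=1$, Assumption \ref{ass:spec} can hold only in a symmetry class that excludes translations, such as radial functions. So moving solitons are not covered; symmetric data are also required in \cite{BFG}.
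For splitting with $a=1$ we prove only the weaker statement in Remark \ref{rem:analytic}.

The proof of Theorem \ref{thm:main} follows the scheme of Soffer and Weinstein \cite{SW}, in the discrete time form of \cite{Ma}:
\begin{enumerate}
\item write $u_n=\Phi[p_n]+\xi_n$ with $\xi_n$ symplectically orthogonal to the bound states;
\item prove linear estimates uniformly in $\tau$;
\item close the estimates by induction on $n$.
\end{enumerate}

Step 1 is Maeda's idea.
The linearized step carries the symplectic complement at $p$, chosen as in \cite{GNT}, to the one at $\cT p$. The defect $p_{n+1}-\cT p_n$ is therefore quadratic and can be treated as an $\ell^1$ error.

Step 2 needs a new argument, because $U^n$ hardly disperses at frequencies above $\tau^{-1/2}$; see \cite{Ig} for the loss of dispersion in such schemes.
The nonlinearity, however, sees only the midpoints, and its output is again multiplied by $M$.
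These two factors of $M$ compensate exactly for the loss.
We then compare the discrete and continuous Volterra operators in norm, which avoids any spectral analysis of the scheme.
Adding a finite rank term and treating the phase perturbatively are devices of Beceanu \cite{Be}. Passing from local decay to Strichartz estimates follows \cite{RS}.

In step 3 the remainder is small only in a dispersive seminorm, which is what allows large data.
The energy bound comes from a telescoping identity along the modulated solution and uses no backward error analysis.
Theorem \ref{thm:split} rests on a reverse form of the Kato smoothness estimate for unitary operators used in \cite{Ma}.

Section \ref{sec:bs} treats the bound states and finite times.
Section \ref{sec:mod} derives the modulation equation, Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:orb}.
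Proposition \ref{prop:small} and Theorem \ref{thm:split} are proved in Appendices \ref{sec:A} and \ref{sec:B}.

\section{Numerical bound states}\label{sec:bs}

The scheme \eqref{eq:mid} is equivalent to
\begin{equation}\label{eq:pm}
u_n=w_n+\tfrac{\im\tau}2E'(w_n),\qquad u_{n+1}=w_n-\tfrac{\im\tau}2E'(w_n).
\end{equation}
With $F(w)=Vw-g(w)$, it is also equivalent to
\begin{equation}\label{eq:fix}
w_n=M\big(u_n-\tfrac{\im\tau}2F(w_n)\big),\qquad u_{n+1}=Uu_n-\im\tau MF(w_n).
\end{equation}

\begin{lemma}\label{lem:step}
For each $R$ there is $\tau_R>0$ such that, if $\|u_n\|_{H^4}\le R$ and $\tau\le\tau_R$, then \eqref{eq:fix} has a unique solution with $\|w_n\|_{H^4}\le2\|u_n\|_{H^4}$.
\end{lemma}

\begin{proof}
The map $F$ is Lipschitz on bounded subsets of $H^4$, $F(0)=0$, and $\|M\|_{H^4\to H^4}\le1$. So the first equation of \eqref{eq:fix} defines a contraction of that ball.
\end{proof}

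\begin{proof}[Proof of Proposition \ref{prop:bs}]
We have $E'(\Psi)=-\omega\Psi$ and $e^{\im\vartheta}(1-\frac{\im\tau\omega}2)=1+\frac{\im\tau\omega}2$. Hence
\begin{equation}\label{eq:bspm}
\Phi[p]=\Psi[p]+\tfrac{\im\tau}2E'(\Psi[p]),\qquad \Phi[\cT p]=\Psi[p]-\tfrac{\im\tau}2E'(\Psi[p]).
\end{equation}
This is \eqref{eq:pm}, and $\|\Psi\|_{H^4}\le\|\Phi\|_{H^4}$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $u\in C([0,T],H^4)$ solve \eqref{eq:nls} and let $u_0=u(0)$. For small $\tau$, the iterates $u_n$ exist for $n\tau\le T$, and $\max_{n\tau\le T}\|u_n-u(n\tau)\|_{H^4}\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
As $\tau\to0$, the operators $M-1$ and $U^n-e^{\im n\tau\Delta}$, $n\tau\le T$, tend to $0$ uniformly on compact subsets of $H^4$.
The curves $u(t)$ and $F(u(t))$ are continuous, so Duhamel's formula gives
\[
u(n\tau)=U^nu_0-\im\tau\sum_{j<n}U^{n-1-j}MF(u(j\tau))+o(1),
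\]
uniformly for $n\tau\le T$.
By \eqref{eq:fix}, $u_n$ satisfies the same identity with $F(w_j)$ and no error.
Let $\varepsilon_j=\|u_j-u(j\tau)\|_{H^4}$. As long as $\varepsilon_j\le1$, \eqref{eq:fix} gives $\|w_j-u(j\tau)\|_{H^4}\le\varepsilon_j+o(1)$.
Thus $\varepsilon_n\le o(1)+C\tau\sum_{j<n}\varepsilon_j$, and the discrete Gronwall lemma finishes the proof.
\end{proof}

\section{Modulation equation}\label{sec:mod}

We write the arguments for case (S).
In case (0) they apply with $\xi_n=u_n$, $v_n=w_n$, $W=0$ and $Z_n=0$, and the statements about parameters are void.

Let $\partial_1=\partial_\beta$, $\partial_2=\partial_\omega$, and
\[
\mathcal H_c[p]=\{\xi\ |\ \<\xi,\im\partial_j\Phi[p]\>=0,\ j=1,2\}.
\]

\begin{lemma}\label{lem:mod}
There is $r_0>0$ with the following property. If $u=\Phi[p]+\zeta$ and $\tau,|\omega-\omega_*|,\|\zeta\|_{L^\infty}\le r_0$, then there is $p'$ with $u-\Phi[p']\in\mathcal H_c[p']$ and
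\[
|p'-p|\lesssim\sum_j|\<\zeta,\im\partial_j\Phi[p]\>| .
\]
\end{lemma}

\begin{proof}
The map $q\mapsto(\<u-\Phi[q],\im\partial_j\Phi[q]\>)_{j=1,2}$ has derivative
\[
-\big(\<\partial_k\Phi[p],\im\partial_j\Phi[p]\>\big)_{jk}+O(\|\zeta\|_{L^\infty}+|q-p|).
\]
This matrix is antisymmetric, with off-diagonal entries $\pm\frac12m_*+O(r_0)$.
The inverse function theorem gives the claim.
\end{proof}

Suppose $u_n=\Phi[p_n]+\xi_n$ with $p_n=(\beta_n,\omega_n)$ and $\xi_n\in\mathcal H_c[p_n]$. We set
\begin{gather*}
v_n=w_n-\Psi[p_n],\qquad \tilde\xi_{n+1}=u_{n+1}-\Phi[\cT p_n],\\
W[p]=V-Dg(\Psi[p]),\qquad A[p]=-\Delta+W[p],\\
\cN_n=g(\Psi[p_n]+v_n)-g(\Psi[p_n])-Dg(\Psi[p_n])v_n .
\end{gather*}
The operator $A[p]$ is symmetric for $\<\cdot,\cdot\>$.
The operator $W[p]=e^{\im\beta}W_\omega e^{-\im\beta}$ is multiplication by a real $2\times2$ matrix with Schwartz entries, so it maps $Y_-$ to $Y_+$.
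Subtracting \eqref{eq:bspm} from \eqref{eq:pm} gives
\begin{equation}\label{eq:xi}
\xi_n=v_n+\tfrac{\im\tau}2\big(A[p_n]v_n-\cN_n\big),\qquad
\tilde\xi_{n+1}=v_n-\tfrac{\im\tau}2\big(A[p_n]v_n-\cN_n\big).
\end{equation}

\begin{lemma}\label{lem:N}
If $\|v_n\|_{H^4}\le R$, then $\|\cN_n\|_{H^4}\lesssim_R|v_n|_*^2$, and $|\cN_n|\lesssim_R|v_n|$ pointwise.
\end{lemma}

\begin{proof}
The pointwise bound is clear. Since $g$ is odd, $D^2g(0)=0$. Omitting the index $n$,
\[
\cN=\int_0^1\!\!\int_0^1(1-s)\,D^3g\big(r(\Psi+sv)\big)[\Psi+sv,v,v]\,dr\,ds .
\]
The coefficients of $D^3g(\cdots)$ are bounded multipliers on the algebra $H^4$.
A product of components of $\Psi,v,v$ has $H^4$ norm $\lesssim\|v\|_{Y_-}^2$.
A product of three components of $v$ has $H^4$ norm $\lesssim\|v\|_{L^\infty}^2\|v\|_{H^4}$, by Moser's inequality.
\end{proof}

The next lemma is the counterpart of the orthogonality property in \cite{Ma}.

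\begin{lemma}\label{lem:defect}
Suppose $\|v_n\|_{H^4}\le R$ and $\tau,|\omega_n-\omega_*|,\|\tilde\xi_{n+1}\|_{L^\infty}\le r_0$. Then there is $p_{n+1}$ such that $\xi_{n+1}=u_{n+1}-\Phi[p_{n+1}]\in\mathcal H_c[p_{n+1}]$, and the defects
\[
Z_n=p_{n+1}-\cT p_n,\qquad \cZ_n=\Phi[p_{n+1}]-\Phi[\cT p_n]
\]
satisfy
\begin{equation}\label{eq:Z}
|Z_n|+\|\cZ_n\|_{H^4}\lesssim_R\tau|v_n|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_j=\partial_j\Psi[p_n]$ and $A=A[p_n]$. Differentiating \eqref{eq:bspm} at $p_n$ gives
\[
\partial_j\Phi=\psi_j+\tfrac{\im\tau}2A\psi_j,\qquad \partial_j(\Phi\circ\cT)=\psi_j-\tfrac{\im\tau}2A\psi_j .
\]
For arbitrary $v,b,\psi,c$ we have the identity
\[
\<v-\im b,\im(\psi-\im c)\>-\<v+\im b,\im(\psi+\im c)\>=2\<v,c\>-2\<b,\psi\> .
\]
We apply it with $b=\frac\tau2(Av_n-\cN_n)$ and $c=\frac\tau2A\psi_j$.
By \eqref{eq:xi}, $\xi_n\in\mathcal H_c[p_n]$ and the symmetry of $A$,
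\[
\<\tilde\xi_{n+1},\im\partial_j(\Phi\circ\cT)[p_n]\>=\tau\<\cN_n,\psi_j\> .
\]
Since $D\cT=1+O(\tau)$, it follows that $|\<\tilde\xi_{n+1},\im(\partial_j\Phi)[\cT p_n]\>|\lesssim\tau\|\cN_n\|_{L^2}$.
Now use Lemma \ref{lem:mod} at $\cT p_n$, and Lemma \ref{lem:N}.
\end{proof}

Put $G_n=W[p_n]v_n-\cN_n$. Then \eqref{eq:xi} reads
\[
v_n=M\xi_n-\tfrac{\im\tau}2MG_n,\qquad \tilde\xi_{n+1}=U\xi_n-\im\tau MG_n,\qquad \xi_{n+1}=\tilde\xi_{n+1}-\cZ_n .
\]
Set $K_0=M/2$ and $K_l=M^*MU^l$ for $l\ge1$. Iterating, and using $M=M^*U$, we obtain
\begin{align}
U^{-n}\xi_n&=\xi_0-\im\tau\sum_{j<n}U^{-j}M^*G_j-\sum_{j<n}U^{-j-1}\cZ_j,\label{eq:duh1}\\
v_n&=MU^n\xi_0-\im\tau\sum_{j\le n}K_{n-j}G_j-\sum_{j<n}MU^{n-1-j}\cZ_j .\label{eq:duh2}
\end{align}

\section{Linear estimates}\label{sec:lin}

Let $0<\tau\le1$. For $N\in2^\Z$ let $P_N=\chi(|\nabla|/N)$, where $\chi\in C_c^\infty((\frac14,4))$ is real. Set
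\[
\mu=\frac{\tau N^2}2,\qquad \sigma=\frac{2\mu}{1+\mu^2}\le1 .
\]

\begin{lemma}[Dispersive estimate]\label{lem:disp}
For $l\in\Z$,
\begin{align}
\tau\|P_NM^*MU^l\|_{L^1\to L^\infty}&\lesssim N\sigma\<l\sigma\>^{-4/3},\label{eq:d1}\\
\tau\|P_NM^*MU^l\|_{L^{2,2}\to L^{2,-2}}&\lesssim N^{-2}\sigma\<l\sigma/N\>^{-2}\qquad(N\ge1).\label{eq:d2}
\end{align}
The corresponding norms of $P_Ne^{\im t\Delta}$ are $\lesssim N^3\<tN^2\>^{-4/3}$ and $\lesssim\<tN\>^{-2}$.
\end{lemma}

\begin{proof}
Let $\kappa=\mu^2/(1+\mu^2)\in[0,1]$. At frequency $Nr$, the symbol of $U^l$ is $e^{-\im l\sigma h(r)}$, where
\[
h(r)=\frac2\sigma\arctan(\mu r^2),\qquad h'(r)=\frac{2r}{1-\kappa+\kappa r^4}.
\]
The convolution kernel of $P_NM^*MU^l$ is $N^3(1+\mu^2)^{-1}I(l\sigma,Nx)$, with
\[
I(\Lambda,y)=(2\pi)^{-3}\int e^{\im y\cdot\eta-\im\Lambda h(|\eta|)}\frac{\chi(|\eta|)}{1-\kappa+\kappa|\eta|^4}\,d\eta .
\]
The functions $h'$ form a smooth family for $\kappa\in[0,1]$, $r\in[\frac14,4]$. They satisfy $h'>0$ and
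\[
(1/h')''=(1-\kappa)r^{-3}+3\kappa r>0 .
\]
So $h''$ and $h'''$ never vanish together. By compactness, $h'\ge2c$ and $|h''|+|h'''|\ge c$ for an absolute constant $c>0$.

If $|y|\le c|\Lambda|$, integration by parts gives $|I|\lesssim\<\Lambda\>^{-3}$.
If $|y|\ge c|\Lambda|$ and $|\Lambda|\ge1$, angular integration gives $|y|^{-1}$ times integrals in $r$ with phases $\pm r|y|-\Lambda h(r)$. These are $O(|\Lambda|^{-1/3})$ by van der Corput's lemma.
Hence $|I|\lesssim\<\Lambda\>^{-4/3}$. Since $\tau N^2/(1+\mu^2)=\sigma$, this proves \eqref{eq:d1}.

For \eqref{eq:d2}, the $L^2$ operator norm is $\lesssim(1+\mu^2)^{-1}$. This suffices if $b:=c|l\sigma|/(2N)\le1$.
Let $b>1$. Where one of the two space variables lies outside the ball of radius $b$, the weights give a factor $b^{-2}$.
Where both lie inside, the kernel is $\lesssim(1+\mu^2)^{-1}N^3|l\sigma|^{-3}\lesssim(1+\mu^2)^{-1}b^{-3}$, and $\<x\>^{-2}\in L^2$.
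This proves \eqref{eq:d2}.
For $e^{\im t\Delta}$, take $\kappa=0$, $h=r^2$ and $\Lambda=tN^2$.
\end{proof}

Sum over $l$, and use $L^{2,2}\subset L^1$ and $L^\infty\subset L^{2,-2}$ for $N\le1$. We get
\begin{equation}\label{eq:sum}
\begin{aligned}
\tau\sum_l\|P_NM^*MU^l\|_{L^1\to L^\infty}&\lesssim N,\\
\tau\sum_l\|P_NM^*MU^l\|_{L^{2,2}\to L^{2,-2}}&\lesssim\min(N,N^{-1}).
\end{aligned}
\end{equation}
The time integrals of the norms of $P_Ne^{\im t\Delta}$ obey the same bounds.

\begin{proposition}[Strichartz estimates and Kato smoothness]\label{prop:stz}
Uniformly in $\tau$,
\begin{align}
\|MU^n\xi\|_X&\lesssim\|\xi\|_{H^4},\label{eq:s1}\\
\Big\|\tau\sum_jU^{-j}M^*G_j\Big\|_{H^4}&\lesssim\|G\|_{\ell^2_\tau Y_+},\label{eq:s2}\\
\Big\|\tau\sum_{j\le n}K_{n-j}G_j\Big\|_X&\lesssim\min\big(\|G\|_{\ell^2_\tau Y_+},\|G\|_{\ell^1_\tau H^4}\big).\label{eq:s3}
\end{align}
\end{proposition}

\begin{proof}
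Apply \eqref{eq:sum} with $\chi^2$, Young's inequality and the $TT^*$ argument. This gives
\begin{align*}
\|P_NMU^n\xi\|_{\ell^2_\tau L^\infty}&\lesssim N^{1/2}\|\xi\|_{L^2},\\
\|P_NMU^n\xi\|_{\ell^2_\tau L^{2,-2}}&\lesssim\min(N,N^{-1})^{1/2}\|\xi\|_{L^2}.
\end{align*}
We apply these to derivatives of $\xi$ and sum over a dyadic partition of unity.
For the $W^{2,\infty}$ norm, the two spare derivatives give a factor $\<N\>^{-2}$.
This proves \eqref{eq:s1}, and \eqref{eq:s2} is dual to the weighted estimate.

In the same way, using $Y_+\subset W^{4,1}$,
\[
\tau\sum_{l\ge0}\|K_l\|_{Y_+\to Y_-\cap W^{2,\infty}}\lesssim1,
\]
where the term $l=0$ is $O(\tau)$. Young's inequality gives the first bound in \eqref{eq:s3}.
The second follows from Minkowski's inequality, \eqref{eq:s1}, and $K_l=MU^{l-1}M$ for $l\ge1$. The diagonal term contributes at most $C\tau^{1/2}\|G\|_{\ell^1_\tau H^4}$.
\end{proof}

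We now include the bound state. We have $\cL(\im\phi_*)=0$ and $\cL\phi_*'=\im\phi_*$. The projection
\[
\Pi y=\frac2{m_*}\big(\<y,\im\phi_*'\>\,\im\phi_*+\<y,\phi_*\>\,\phi_*'\big)
\]
onto their span commutes with $\cL$. Let $B=JW_{\omega_*}+\Pi:Y_-\to Y_+$.

\begin{lemma}\label{lem:volt}
Let $k(t)=e^{t\cL_0}B$. Uniformly in $T>0$,
\[
\|y\|_{L^2(0,T;Y_-)}\lesssim\Big\|y(t)+\int_0^tk(t-s)y(s)\,ds\Big\|_{L^2(0,T;Y_-)} .
\]
\end{lemma}

\begin{proof}
For $t>0$, the operator $e^{\im t\Delta}$ has a bounded kernel and commutes with derivatives.
So $k(t)$ is compact on $Y_-$, norm continuous in $t>0$, and of norm $O(\<t\>^{-3/2})$.
Its Laplace transform $\mathcal R(z)B$ is therefore compact, continuous on $\operatorname{Re}z\ge0$, analytic in the interior, and tends to $0$ at infinity.

Suppose $y+\mathcal R(z)By=0$ with $y\in Y_-$. Then $(z-\cL+\Pi)y=0$ in $\mathcal S'$.
Applying $\Pi$ gives $(z+1-\cL)\Pi y=0$. Since $\cL$ is nilpotent on the range of $\Pi$, we get $\Pi y=0$.
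If $z\ne0$, Assumption \ref{ass:spec} gives $y=0$.
If $z=0$, then $y\in H^2$, because $0$ is in the resolvent set of $\cL_0$. Hence $y\in\ker\cL$ and $y=\Pi y=0$.

By the Fredholm alternative, $(1+\mathcal R(z)B)^{-1}$ exists on $\operatorname{Re}z\ge0$. It is bounded there, and analytic in the interior.
By the Paley--Wiener theorem, $1+k*$ has a bounded causal inverse on $L^2(0,\infty;Y_-)$. This gives the estimate.
\end{proof}

\begin{proposition}\label{prop:dvolt}
There is $\varepsilon_0>0$ with the following property. Suppose that $\tau\le\varepsilon_0$ and that $\beta_0,\dots,\beta_L\in\R$ satisfy
\begin{equation}\label{eq:phase}
|\beta_n-\beta_j-\omega_*(n-j)\tau|\le\varepsilon_0\big(1+(n-j)\tau\big),\qquad j\le n .
\end{equation}
Then, with norms taken over $0\le n\le L$,
\[
\|y\|_{\ell^2_\tau Y_-}\lesssim\Big\|y_n+\tau\sum_{j\le n}e^{-\im(\beta_n-\beta_j)}K_{n-j}By_j\Big\|_{\ell^2_\tau Y_-}.
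\]
\end{proposition}

\begin{proof}
Identify sequences with step functions on $[0,(L+1)\tau)$. Write $n=\lfloor t/\tau\rfloor$ and $j=\lfloor s/\tau\rfloor$.
By Lemma \ref{lem:volt}, it suffices to show that the kernel
\[
1_{j\le n}\,e^{-\im(\beta_n-\beta_j)}K_{n-j}-1_{s<t}\,e^{-\im\omega_*(t-s)}e^{\im(t-s)\Delta}
\]
defines an operator $L^2Y_+\to L^2Y_-$ whose norm tends to $0$ as $\varepsilon_0\to0$. We use Schur's test.

The region $j=n$ contributes $O(\tau)$. For $j<n$ we decompose dyadically in frequency.
By \eqref{eq:sum} and its continuous version, the frequencies $N\notin[N_0^{-1},N_0]$ contribute $O(N_0^{-1})$.
For the remaining $N$, Lemma \ref{lem:disp} bounds both kernels by $C_{N_0}\<t-s\>^{-4/3}$. So the region $t-s>T$ contributes $O_{N_0}(T^{-1/3})$.
On $t-s\le T$, the difference of the two Fourier multipliers tends to $0$ uniformly on these frequencies as $\varepsilon_0\to0$, by \eqref{eq:phase}.
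We choose $N_0$, then $T$, then $\varepsilon_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We measure the remainder by the seminorm
\[
[\zeta]=\|MU^n\zeta\|_X+\sup_{n\ge0}\|U^n\zeta\|_{L^\infty}.
\]
By \eqref{eq:s1}, $[\zeta]\lesssim\|\zeta\|_{H^4}$. A large wave which has already dispersed also has small seminorm.

\begin{proposition}\label{prop:boot}
For every $R\ge1$ there is $\delta_R>0$ with the following property. Let $u_0=\Phi[p]+\zeta$ with $\|\zeta\|_{H^4}\le R$, and put $\delta=[\zeta]$. If $\tau,|\omega-\omega_*|,\delta\le\delta_R$, then $u_n$ exists for all $n\ge0$.
It can be written as $u_n=\Phi[p_n]+\xi_n$ with $\xi_n\in\mathcal H_c[p_n]$, so that \eqref{eq:Z} holds and
\begin{equation}\label{eq:boot}
|p_0-p|+\|v\|_X+\sup_n\|\xi_n-U^n\zeta\|_{H^4}\lesssim\delta,\qquad \sum_n|Z_n|\lesssim_R\delta^2 .
\end{equation}
Moreover, $\omega_n$ converges and $U^{-n}\xi_n$ converges in $H^4$.
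\end{proposition}

The main step is an a priori estimate.

\begin{lemma}\label{lem:apriori}
There is $C_1$, and for each $R_1$ there is $c(R_1)>0$, with the following property.
Suppose that $p_n$, $\xi_n\in\mathcal H_c[p_n]$ and $v_n$ are defined for $n\le L$, that $\|v_n\|_{H^4}\le R_1$, and that \eqref{eq:Z} holds for $n<L$. Put
\[
\rho=\|v\|_{X_L},\qquad \varepsilon=\tau+\max_{n\le L}|\omega_n-\omega_*| .
\]
If $\rho+\varepsilon\le c(R_1)$, then
\[
\rho+\|\tilde\xi_{L+1}-U^{L+1}\xi_0\|_{H^4}\le C_1[\xi_0].
\]
\end{lemma}

\begin{proof}
All sequence norms are over $n\le L$. By Lemma \ref{lem:N} and \eqref{eq:Z},
\begin{equation}\label{eq:quad}
\|\cN\|_{\ell^1_\tau H^4}+\sum_{n<L}\big(|Z_n|+\|\cZ_n\|_{H^4}\big)\lesssim_{R_1}\rho^2 .
\end{equation}
Set
\[
q_n=v_n+\im\tau\sum_{j\le n}K_{n-j}W[p_j]v_j .
\]
By \eqref{eq:duh2}, \eqref{eq:quad} and Proposition \ref{prop:stz},
\begin{equation}\label{eq:q}
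\|q\|_{X_L}\le[\xi_0]+C_{R_1}\rho^2,\qquad \rho\lesssim\|q\|_{X_L}+\|v\|_{\ell^2_\tau Y_-}.
\end{equation}
With $y_n=e^{-\im\beta_n}v_n$ we have
\[
e^{-\im\beta_n}q_n=y_n+\tau\sum_{j\le n}e^{-\im(\beta_n-\beta_j)}K_{n-j}JW_{\omega_j}y_j .
\]

We check that $JW_{\omega_j}$ may be replaced by $B$.
By \eqref{eq:xi} and Lemma \ref{lem:N}, $\|\xi_n-v_n\|_{L^{2,-2}}\lesssim_{R_1}\tau\|v_n\|_{Y_-}$.
In $L^{2,2}$ we have
\[
e^{-\im\beta_n}\im\partial_1\Phi[p_n]=-\phi_*+O(\varepsilon),\qquad e^{-\im\beta_n}\im\partial_2\Phi[p_n]=\im\phi_*'+O(\varepsilon).
\]
Since $\xi_n\in\mathcal H_c[p_n]$, this yields $\|\Pi y_n\|_{Y_+}\lesssim_{R_1}\varepsilon\|y_n\|_{Y_-}$. Therefore
\[
\|(JW_{\omega_n}-B)y_n\|_{Y_+}\lesssim_{R_1}\varepsilon\|y_n\|_{Y_-}.
\]

Next, $|\beta_{n+1}-\beta_n-\tau\omega_*|\le C\tau\varepsilon+|Z_n|$. So \eqref{eq:phase} follows from \eqref{eq:quad} when $c(R_1)$ is small.
Proposition \ref{prop:dvolt} and \eqref{eq:s3} now give
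\[
\|v\|_{\ell^2_\tau Y_-}\le C\|q\|_{X_L}+C_{R_1}\varepsilon\rho .
\]
With \eqref{eq:q}, we obtain $\rho\le C[\xi_0]+C_{R_1}(\varepsilon+\rho)\rho$. Hence $\rho\lesssim[\xi_0]$.

Finally, $U^{-L-1}\tilde\xi_{L+1}$ is given by \eqref{eq:duh1} with $n=L+1$ and the term $\cZ_L$ omitted.
By \eqref{eq:s2} and \eqref{eq:quad}, it differs from $\xi_0$ by at most $C\rho+C_{R_1}\rho^2\lesssim\rho$ in $H^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Lemma \ref{lem:mod} gives $p_0$ with $|p_0-p|+\|\xi_0-\zeta\|_{H^4}\lesssim\delta$. In particular $[\xi_0]\lesssim\delta$.
Let $C_*$ bound the $H^4$ norms of $\Phi$ and $\Psi$ for $\omega$ near $\omega_*$, and set $R_1=2(R+C_*+1)+C_*$.

Assume that $u_n$, $p_n$ and $\xi_n\in\mathcal H_c[p_n]$ are constructed for $n\le L$. Assume also that $\|v_n\|_{H^4}\le R_1$ and \eqref{eq:Z} hold for $n<L$, and that
\[
\|v\|_{X_{L-1}}\le C_1[\xi_0],\qquad \|\xi_L-U^L\xi_0\|_{H^4}\le2C_1[\xi_0].
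\]
This is true for $L=0$.

Under these assumptions, $\sum_{n<L}|Z_n|\lesssim_R\delta^2$. The second component of $Z_n$ is $\omega_{n+1}-\omega_n$, so $\varepsilon\lesssim\delta_R$ if $\delta_R$ is small.
Also $\|u_L\|_{H^4}\le R+C_*+1$. Lemma \ref{lem:step} thus defines $w_L$ and $u_{L+1}$, with $\|v_L\|_{H^4}\le R_1$. Consequently
\[
\|v\|_{X_L}\lesssim\delta+\tau^{1/2}R_1 .
\]
For small $\delta_R$, Lemma \ref{lem:apriori} applies.
It gives $\|v\|_{X_L}\le C_1[\xi_0]$ and $\|\tilde\xi_{L+1}\|_{L^\infty}\lesssim\delta$.
Lemma \ref{lem:defect} then provides $p_{L+1}$, with $\|\cZ_L\|_{H^4}\lesssim_R[\xi_0]^2$.
Therefore $\|\xi_{L+1}-U^{L+1}\xi_0\|_{H^4}\le2C_1[\xi_0]$, and the induction closes.

This proves \eqref{eq:boot} and the convergence of $\omega_n$.
The series in \eqref{eq:duh1} converge in $H^4$, by \eqref{eq:s2} and \eqref{eq:quad} applied to their tails.
\end{proof}

\begin{proposition}\label{prop:energy}
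If $\|w_n\|_{H^4}\le R$, then $|E(u_{n+1})-E(u_n)|\lesssim_R\tau^3$.
In the setting of Proposition \ref{prop:boot},
\[
\sup_n|E(u_n)-E(u_0)|\lesssim_R\tau^2\delta .
\]
\end{proposition}

\begin{proof}
For $w\in H^4$ let $b=b(w)=-\frac\im2E'(w)\in H^2$. Then $u_{n+1}=w_n+\tau b(w_n)$ and $u_n=w_n-\tau b(w_n)$.
Since $\<E'(w),b\>=\<w,b\>=0$, Taylor's formula gives
\begin{equation}\label{eq:Q}
E(w+\tau b)-E(w-\tau b)=\tau^3Q(w),\qquad \|w+\tau b\|_{L^2}^2=\|w-\tau b\|_{L^2}^2,
\end{equation}
where
\[
Q(w)=-\int_{-1}^1\frac{(1-|s|)^2}2\,D^3\mathcal G(w+s\tau b)[b,b,b]\,ds .
\]
Here $Q(w)$ is the integral in $x$ of a smooth function of $(w,\Delta w)$ that vanishes to fourth order at $0$. Its derivatives are locally bounded, uniformly in $x$ and $\tau$.
On bounded subsets of $H^4$ we therefore have $|Q|\lesssim_R1$, which is the first claim, and
\[
|Q(\Psi+v)-Q(\Psi)-DQ(\Psi)v|\lesssim_R\|v\|_{W^{2,\infty}}^2 .
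\]
Moreover $Q(\Psi[p])=0$, because $E(\Phi[\cT p])=E(\Phi[p])$.

The linear term is not known to be summable, but it telescopes. Set
\[
S[p]=E'(\Phi[p])+\omega\Phi[p]=a\big(f(\phi_\omega^2)-f(|\Phi[p]|^2)\big)\Phi[p].
\]
Since $|\Phi|^2=(1+\tau^2\omega^2/4)\phi_\omega^2$, both $S$ and $\partial_jS$ are $O(\tau^2)$ in $\mathcal S$.
We differentiate the two identities \eqref{eq:Q} at $\Psi[p_n]$ in the direction $v_n$, and add $\omega_n/2$ times the second to the first. This gives
\[
\tau^3DQ(\Psi[p_n])v_n=\<S[\cT p_n],\eta^+\>-\<S[p_n],\eta^-\>,\qquad \eta^\pm=v_n\mp\tfrac{\im\tau}2A[p_n]v_n .
\]
By \eqref{eq:xi},
\[
\eta^-=\xi_n+\tfrac{\im\tau}2\cN_n,\qquad \eta^+=\xi_{n+1}+\cZ_n-\tfrac{\im\tau}2\cN_n .
\]
Using \eqref{eq:Z} and Lemma \ref{lem:N}, we arrive at
\[
E(u_{n+1})-E(u_n)=\<S[p_{n+1}],\xi_{n+1}\>-\<S[p_n],\xi_n\>+O_R\big(\tau^3|v_n|_*^2\big).
\]
Summing in $n$ bounds the energy error by $C_R\tau^2(\sup_n\|\xi_n\|_{L^\infty}+\|v\|_X^2)$. This is $\lesssim_R\tau^2\delta$ by \eqref{eq:boot}.
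\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=\|u_+\|_{H^4}+1$, and let $\varepsilon>0$ be small compared with $\delta_R$.
Choose $\psi$ with $\hat\psi\in C_c^\infty(\R^3\setminus\{0\})$ and $\|u_+-\psi\|_{H^4}\le\varepsilon$.
Apply \eqref{eq:d1}, for finitely many $N$, to $(M^*M)^{-1}\psi$ and $(M^*)^{-1}\psi$. Uniformly in $\tau\le1$ this gives
\[
\|U^n\psi\|_{L^\infty}+|MU^n\psi|_*\lesssim_\psi\<n\tau\>^{-4/3}.
\]
Hence there is $T$, independent of $\tau$, such that for $n\tau\ge T$ and $t\ge T$,
\begin{equation}\label{eq:T}
[U^nu_+]+\|e^{\im t\Delta}u_+\|_{L^\infty}\lesssim\varepsilon,\qquad
\|u(t)-e^{\im\theta(t)}\phi_*-e^{\im t\Delta}u_+\|_{H^4}\le\varepsilon .
\end{equation}

Let $n_0=\lceil T/\tau\rceil$. By Lemma \ref{lem:finite} on $[0,T+1]$, for small $\tau\le\varepsilon$ the iterates exist up to $n_0$ and are within $\varepsilon$ of $u(n\tau)$ in $H^4$.
Moreover, $\zeta=u_{n_0}-\Phi[\theta(T),\omega_*]$ satisfies $\|\zeta-U^{n_0}u_+\|_{H^4}\le2\varepsilon$.
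Thus $\|\zeta\|_{H^4}\le R$ and $[\zeta]\lesssim\varepsilon$.
Proposition \ref{prop:boot}, started at $n_0$, shows that $u_n$ exists for all $n$. It also gives \eqref{eq:res} and, for $n\ge n_0$,
\begin{equation}\label{eq:late}
\|u_n-e^{\im\beta_n}\phi_*-U^nu_+\|_{H^4}+|\omega^\tau-\omega_*|+\|u_+^\tau-u_+\|_{H^4}\lesssim\varepsilon .
\end{equation}

Fix one such $\varepsilon$. The $H^4$ bound in \eqref{eq:energy} follows from \eqref{eq:late} and Lemma \ref{lem:finite}.
By Proposition \ref{prop:energy}, the energy error is $O(n_0\tau^3)=O(T\tau^2)$ up to $n_0$, and changes by $O(\tau^2)$ afterwards. This proves \eqref{eq:energy}.

For $n\ge n_0$, \eqref{eq:T} and \eqref{eq:late} place both $u_n$ and $u(n\tau)$ within $C\varepsilon$ of the orbit of $\phi_*$ in $L^\infty$.
Since $\varepsilon$ is arbitrary, \eqref{eq:conv} follows.

Finally, $u_+^\tau$ and $\omega^\tau$ do not depend on $\varepsilon$.
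Indeed, $U$ has absolutely continuous spectrum, so $u_+^\tau$ is the weak limit of $U^{-n}u_n$.
Then $\omega^\tau$ is determined by $\|\Phi[0,\omega^\tau]\|_{L^2}=\lim_n\|u_n-U^nu_+^\tau\|_{L^2}$, because $m_*\ne0$.
Their convergence as $\tau\to0$ thus follows from \eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orb}]
For $p=(\vartheta(\omega_*)/2,\omega_*)$ we have $\Phi[p]=(1+\tau^2\omega_*^2/4)^{1/2}\phi_*$.
So Proposition \ref{prop:boot} applies with $\|\zeta\|_{H^4}\lesssim\delta':=\|u_0-\phi_*\|_{H^4}+\tau^2$.
It gives $|\omega_n-\omega_*|+\|\xi_n\|_{H^4}\lesssim\delta'$, and hence
\[
u_n=e^{\im(\beta_n-\vartheta(\omega_*)/2)}\phi_*+O(\delta')\quad\text{in }H^4 .
\]
This is the first claim. Since $\vartheta(\omega_n)=\tau\omega_*+O(\tau\delta')$ and $\sum|Z_n|\lesssim\delta'$, we also have
\[
\beta_n-\vartheta(\omega_*)/2=\omega_*n\tau+O\big(\delta'(1+n\tau)\big),
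\]
which gives the second.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:small}}\label{sec:A}

The argument is standard; compare \cite{SW,TY}.
Bifurcation from the simple eigenvalue \cite{RW} gives a smooth branch
\[
\phi=s\phi_0+O(s^3),\qquad \omega=e_0+s^2f'(0)\int a\phi_0^4\,dx+O(s^4).
\]
It is smooth with values in $\mathcal S$, as one sees by iterating $\phi=(\omega-\Delta)^{-1}(g(\phi)-V\phi)$.
For small $s>0$, the frequency $\omega$ is a regular parameter and $\partial_\omega\|\phi\|_{L^2}^2\neq0$. This is Assumption \ref{ass:branch}.

At $s=0$, diagonalizing $J$ turns $1+\mathcal R(z)JV$ into the two operators $1+(-\Delta+e_0\mp\im z)^{-1}V$, with boundary values when $\operatorname{Re}z=0$.
They are injective for $z\neq0$. This follows from self-adjointness, the hypotheses on $V$, and the absence of positive eigenvalues and resonances \cite{Ag}.
The compact operator $\mathcal R(z)JW_\omega$ on $L^{2,-2}$ is norm continuous in $s$, uniformly in $z$, and it tends to $0$ as $|z|\to\infty$.
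So injectivity persists for $|z|\ge e_0/2$ and small $s$.

For $|z|<e_0/2$, an element of the kernel is an $L^2$ eigenfunction of $\cL$.
The Riesz projection of $\cL$ for this disc has rank two at $s=0$, and hence for small $s$.
Its range is then spanned by the Jordan chain $\im\phi$, $\partial_\omega\phi$. This gives Assumption \ref{ass:spec}. \qed

\section{Reverse Kato smoothness and proof of Theorem \ref{thm:split}}\label{sec:B}

The upper bound in the next lemma is the dual form of the Kato smoothness of a spatial cutoff for the unitary operator $e^{\im\tau\Delta}$.
The lower bound is in the spirit of Ingham's inequality \cite{In}. It holds because infinitely many frequency spheres correspond to each point of the unit circle.

\begin{lemma}\label{lem:rev}
Let $\tau>0$ and let $\Omega\subset\R^3$ be a ball. There are $c,C>0$, depending on $\tau$ and $\Omega$, such that every finite sequence $h_j\in L^2(\Omega)$ satisfies
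\[
c\sum_j\|h_j\|_{L^2}^2\le\Big\|\sum_je^{-\im j\tau\Delta}h_j\Big\|_{L^2}^2\le C\sum_j\|h_j\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
On $L^2(\Omega)$ define
\[
\mathcal A(\lambda)=\sum_{l\in\Z}e^{\im l\lambda}\,1_\Omega e^{\im l\tau\Delta}1_\Omega .
\]
The term $l=0$ is the identity. The other terms are Hilbert--Schmidt, with norms $O(|l|^{-3/2})$.
So $\mathcal A(\lambda)$ is self-adjoint and norm continuous in $\lambda$, and $\mathcal A(\lambda)-1$ is compact.
With $\tilde h(\lambda)=\sum_je^{\im j\lambda}h_j$,
\[
\Big\|\sum_je^{-\im j\tau\Delta}h_j\Big\|_{L^2}^2=\frac1{2\pi}\int_0^{2\pi}\big(\mathcal A(\lambda)\tilde h(\lambda),\tilde h(\lambda)\big)\,d\lambda .
\]
The upper bound follows from Parseval's identity.
For the lower bound it suffices to prove $(\mathcal A(\lambda)h,h)>0$ for all $\lambda$ and all $h\ne0$.
Indeed, each $\mathcal A(\lambda)$ is then positive and invertible by the Fredholm alternative, and continuity in $\lambda$ makes the lower bound uniform.

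For $h\in L^2(\Omega)$ we have $(e^{\im l\tau\Delta}h,h)=\int_\R e^{-\im ls}\varrho(s)\,ds$. Here $\varrho(s)=0$ for $s\le0$, and
\[
\varrho(s)=\frac{\sqrt s}{2\tau^{3/2}}\int_{S^2}\big|\hat h\big(\sqrt{s/\tau}\,\nu\big)\big|^2d\nu\qquad(s>0).
\]
The function $\varrho$ is continuous, nonnegative and integrable.
Comparing Fourier coefficients gives $(\mathcal A(\lambda)h,h)=2\pi\sum_{j\in\Z}\varrho(\lambda+2\pi j)$ for almost every $\lambda$. By continuity,
\[
(\mathcal A(\lambda)h,h)\ge2\pi\varrho(\lambda+2\pi j)\ge0\qquad\text{for all }\lambda\text{ and }j .
\]

Suppose the left side vanishes. For each $\nu\in S^2$, the function $z\mapsto\hat h(z\nu)$ is entire of exponential type.
It vanishes at $\sqrt{(\lambda+2\pi j)/\tau}$ whenever $\lambda+2\pi j>0$, so it has at least $\tau r^2/(2\pi)-1$ zeros in $[0,r]$.
By Jensen's formula, a nonzero entire function of exponential type has only $O(r)$ such zeros. Hence $h=0$.
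\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\Omega$ be a ball containing the supports of $V$ and $a$. Set
\[
\tilde u_n=e^{\im\tau\Delta/2}u_n,\qquad h_n=\mathcal V(\tilde u_n)-\tilde u_n\in L^2(\Omega).
\]
Then $\tilde u_{n+1}=e^{\im\tau\Delta}(\tilde u_n+h_n)$, so
\[
e^{-\im n\tau\Delta}\tilde u_n-\tilde u_0=\sum_{j<n}e^{-\im j\tau\Delta}h_j .
\]
By mass conservation, the left side has norm at most $2\|u_0\|_{L^2}$.
The lower bound in Lemma \ref{lem:rev} gives $\sum_j\|h_j\|_{L^2}^2\le4c^{-1}\|u_0\|_{L^2}^2$.
The upper bound then shows that the series converges in $L^2$. Hence $e^{-\im n\tau\Delta}u_n$ converges in $L^2$.
The last assertion follows because free waves tend to $0$ in $L^2_{\rm loc}$.
\end{proof}

\begin{remark}\label{rem:analytic}
Let $a=1$, let $f$ be real analytic, and let $V\in C_c^\infty$ be nonzero. Then, for every $\tau>0$, Strang splitting has no exponentially localized standing wave.
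More precisely, if $e^{\im\tau\Delta}\mathcal V(\Phi)=e^{\im\vartheta}\Phi$ and $e^{\epsilon|x|}\Phi\in L^1$ for some $\epsilon>0$, then $\Phi=0$.

To see this, note that $|\mathcal V(\Phi)|=|\Phi|$, and that $e^{\pm\im\tau\Delta}$ maps exponentially integrable functions to real analytic ones, by its explicit kernel.
So both $\Phi$ and $\mathcal V(\Phi)$ are real analytic. It follows that
\[
(e^{-\im\tau V}-1)\Phi=e^{-\im\tau f(|\Phi|^2)}\mathcal V(\Phi)-\Phi
\]
is real analytic. It has compact support, so it is zero.
Thus $\Phi$ vanishes on a nonempty open set, and hence everywhere.
\end{remark}

\end{document}
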